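\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The isomorphism theorem over $\FF_2$]{A Short Proof of the Isomorphism
Theorem for Groups of Kac-Moody Type Over $\FF_2$}
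\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bischof proved that a centered RGD-system over $\FF_2$ of $2$-complete and
$\tilde{A}_2$-free type and rank at least $3$ can be recovered from its
underlying group. We give a short proof, based on the angle sum of a triangle in
a CAT(0) space. The method extends to all $2$-complete types of rank at least $3$
other than $\tilde{A}_2$ itself.
\end{abstract}

\maketitle

\section{Introduction}

The root subgroups of a Chevalley group are largely determined by its structure
as an abstract group. For irreducible type and a perfect ground field, this is
expressed by Steinberg's description of the automorphisms
\cite[Theorem 30]{St16}. Tits \cite{Ti92} axiomatized such families of subgroups
as \emph{RGD-systems}. His axioms also hold in Kac-Moody groups, so one can ask
whether these groups determine their root subgroups as well.

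Caprace and M\"uhlherr showed that they do over algebraically closed fields
\cite{CM05} and, for non-spherical type, over finite fields with at least four
elements \cite{CM06}. The latter proof locates a twin apartment by means of the
fixed points of a torus. Over $\FF_2$ the torus is trivial and carries no
information.

\subsection*{Isomorphism problem for RGD-systems}

An RGD-system $\D = (G, (U_\alpha)_{\alpha\in\Phi})$ is \emph{centered} if the
root groups $U_\alpha$ generate $G$, and it is \emph{over $\FF_2$} if they all
have order $2$. A Coxeter system $(W,S)$ is \emph{$2$-complete} if the order
$m_{st}$ of $st$ satisfies $3 \leq m_{st} < \infty$ for all $s \neq t \in S$. It
is \emph{$\tilde{A}_2$-free} if there are no $r,s,t \in S$ with
$m_{rs} = m_{st} = m_{rt} = 3$. Our purpose is to give a short proof of the main
theorem of \cite{Bi25}. The remaining terminology is explained in
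Section~\ref{Section: RGD}.

\begin{thmintro}[Bischof]\label{Theorem: A}
Let $\D = (G, (U_\alpha))$ and $\D' = (G', (U'_\alpha))$ be centered RGD-systems
over $\FF_2$ whose types are $2$-complete, $\tilde{A}_2$-free and of finite rank
at least $3$. Then every group isomorphism $\phi: G \to G'$ induces an
isomorphism of $\D$ to $\D'$.
\end{thmintro}

The proof in \cite{Bi25} attaches a residue of rank $2$ to the image of each
standard rank $2$ subgroup of $G$, and shows that any three of these residues
which form a triangle meet in a chamber. We keep this plan, which builds on the
use of finite subgroups in \cite{CM06}. In \cite{Bi25} it is carried out through
a detailed study of reflection triangles, parallel residues and compatible paths.
We replace that study by the following fixed point theorem.

\begin{thmintro}\label{Theorem: B}
Let $(W,S)$ be $2$-complete, $\tilde{A}_2$-free and of finite rank at least $3$,
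and let $\Gamma$ be a group acting on a building of type $(W,S)$ with finite
panels. Suppose that $\Gamma$ is generated by subgroups $(\Gamma_i)_{i\in I}$,
where $\vert I \vert \geq 3$, and that the following hold:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item no $\Gamma_i$ fixes a chamber;
\item for $i \neq j$, the group $\langle \Gamma_i \cup \Gamma_j \rangle$ is
finite and stabilizes no panel;
\item $\Gamma$ stabilizes no proper residue.
\end{enumerate}
Then there are a chamber $d$ and a bijection $\sigma: I \to S$ such that each
$\Gamma_i$ stabilizes the $\sigma(i)$-panel of $d$.
\end{thmintro}

To prove it, we give the Davis complex of the building the metric it would have
if every $m_{st}$ were $3$. This metric is still CAT(0). Each $\Gamma_i$ fixes a
tree, and three such trees bound a triangle whose angles are at least $\pi/3$.
The triangle is therefore flat, and a flat triangle larger than a chamber forces
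a subdiagram of type $\tilde{A}_2$. Arguments of this kind are known for other
groups. The closest is due to Vaskou \cite{Va23}, who treats triangles of fixed
trees in the Deligne complex of a large-type Artin group by a curvature count
with equilateral triangles; see also \cite{BMV24}. A related rigidity result for
triangles of finite groups appears in \cite[Section 3]{CCKW20}.

To deduce Theorem~\ref{Theorem: A}, we apply Theorem~\ref{Theorem: B} to the
images of the standard rank $1$ subgroups, which are copies of $\Sym(3)$. We then
recognize the root groups by asking which involutions commute. This avoids four
further ingredients of \cite{Bi25}: the description of the maximal finite
subgroups from \cite{CM06}, Steinberg's theorems on isomorphisms of finite
Chevalley groups, the commutator relations of Moufang polygons, and the
recognition theorem \cite[Theorem 2.2]{CM05}. The only results we quote are
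textbook facts about Coxeter groups, buildings and CAT(0) spaces.

One additional paragraph gives a stronger statement.

\begin{thmintro}\label{Theorem: C}
Theorem~\ref{Theorem: A} holds without the assumption of $\tilde{A}_2$-freeness,
provided that $\D$ and $\D'$ are not both of type $\tilde{A}_2$.
\end{thmintro}

\subsection*{Overview}

Section~\ref{Section: Preliminaries} collects notation and standard facts.
Theorem~\ref{Theorem: B} is proved in Section~\ref{Section: Triangles}.
Section~\ref{Section: RGD} contains three elementary lemmas on RGD-systems over
$\FF_2$. In Section~\ref{Section: Main result} we prove Theorem~\ref{Theorem: A},
and afterwards Theorem~\ref{Theorem: C}.

\section{Preliminaries}\label{Section: Preliminaries}

\begin{convention}
Throughout, $(W,S)$ is a $2$-complete Coxeter system of finite rank at least $3$,
with length function $\ell$. For $J \subseteq S$, the group $\langle J \rangle$
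is then finite exactly when $\vert J \vert \leq 2$.
\end{convention}

\subsection*{Coxeter systems}

For $s \in S$ put $\alpha_s := \{ w \in W \mid \ell(sw) > \ell(w) \}$. The sets
$w\alpha_s$ are the \emph{roots}, and they form the set $\Phi$. We write
$-\alpha := W \setminus \alpha$, and we call $\alpha$ \emph{positive} if
$1 \in \alpha$. The only root containing $1$ but not $s$ is $\alpha_s$. Two roots
$\alpha, \beta$ form a \emph{prenilpotent} pair if neither $\alpha \cap \beta$
nor $(-\alpha) \cap (-\beta)$ is empty. In that case $(\alpha,\beta)$ denotes the
set of roots $\gamma \notin \{\alpha, \beta\}$ with
$\alpha\cap\beta \subseteq \gamma \subseteq \alpha \cup \beta$.

The following fact is well known.

\begin{lemma}\label{Lemma: normalizer}
If $w \in W$ satisfies $wSw^{-1} = S$, then $w = 1$.
\end{lemma}
\begin{proof}
In the standard reflection representation, with basis $(e_s)_{s\in S}$, we have
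$we_s = \pm e_{wsw^{-1}}$, with a minus sign exactly when $\ell(ws) < \ell(w)$.
The invariant bilinear form is negative on any two distinct basis vectors, so the
sign does not depend on $s$. If $w \neq 1$, then $\ell(ws) < \ell(w)$ for some
$s$, and hence for all $s$. This is impossible because $W$ is infinite (cf.\
\cite[Corollary 2.19]{AB08}).
\end{proof}

\subsection*{Buildings}

As in \cite[Chapter 5]{AB08}, a building of type $(W,S)$ is a set $\C$ of
chambers with a Weyl distance $\delta: \C\times\C \to W$, and group actions are
required to preserve $\delta$. The \emph{residue} of \emph{type} $J \subseteq S$
containing $c$ is $R_J(c) := \{ c' \mid \delta(c,c') \in \langle J \rangle \}$,
and its \emph{rank} is $\vert J \vert$. We identify chambers with residues of
rank $0$, and we write $\P_s(c)$ for the \emph{panel} $R_{\{s\}}(c)$. We have
$R_J(c) \cap R_K(c) = R_{J \cap K}(c)$. A group which stabilizes a residue also
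stabilizes every residue containing it. A residue of type $\{s,t\}$ is a
generalized $m_{st}$-gon, so the incidence graph of its chambers and panels has
girth $4m_{st}$.

The \emph{Davis complex} of the building is the geometric realization of the
poset of residues $R_J(c)$ with $\langle J \rangle$ finite. In our setting these
are the residues of rank at most $2$. The Davis complex is contractible
\cite[Theorem 11.1]{Da98}.

\subsection*{CAT(0) spaces}

We use three facts from \cite{BH99}.
\begin{enumerate}[label=(C\arabic*)]
\item Let $X$ be a simply connected, piecewise Euclidean simplicial complex of
dimension $2$ with finitely many isometry types of simplices. If all cycles in
vertex links have length at least $2\pi$, then $X$ is a complete CAT(0) space
(I.7.19, II.5.4, II.5.6). The angle between two edges at a common vertex is the
minimum of $\pi$ and their distance in the link (I.7.16).

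\item In a complete CAT(0) space geodesics are unique, and the fixed point set of
a finite group of isometries is non-empty and convex (II.1.4, II.2.8).

\item The angles of a geodesic triangle in a CAT(0) space are at most those of
its Euclidean comparison triangle. If equality holds at some vertex, then the
convex hulls of the two triangles are isometric (II.1.7, II.2.9).
\end{enumerate}

\section{Triangles in buildings}\label{Section: Triangles}

\begin{convention}
In this section $X$ is the Davis complex of a building of type $(W,S)$ with
finite panels, so $X$ is locally finite. The groups $\Gamma$ and $\Gamma_i$ are
as in Theorem~\ref{Theorem: B}. We do not assume $\tilde{A}_2$-freeness until the
proof of that theorem.
\end{convention}

\subsection*{The equilateral metric}

A $2$-simplex of $X$ is a chain $c \in P \subset R$ consisting of a chamber, a
panel and a residue of rank $2$. We make it a Euclidean triangle with angles
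$\pi/3$ at $c$, $\pi/2$ at $P$ and $\pi/6$ at $R$, in which the edge $[P,R]$ has
length $1/2$.

\begin{lemma}\label{Lemma: CAT(0)}
The space $X$ is complete and CAT(0). In the link of a vertex of type $\{s,t\}$,
every cycle has length at least $2m_{st}\pi/3$.
\end{lemma}
\begin{proof}
The link of a chamber is the barycentric subdivision of the complete graph on
$S$, with edges of length $\pi/3$. Its cycles have at least six edges. The link
of a panel is a complete bipartite graph with edges of length $\pi/2$. Its cycles
have at least four edges. The link of a residue of type $\{s,t\}$ is the
incidence graph of its chambers and panels, with edges of length $\pi/6$. Its
cycles have at least $4m_{st} \geq 12$ edges. Now apply (C1).
\end{proof}

\begin{definition}
Let $c$ be a chamber in a residue $Q$ of rank $3$. The six simplices
$c \in P \subset R$ with $R \subset Q$ form an equilateral triangle of side
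length $1$, which we call a \emph{tile} of $Q$. Its center is $c$, the midpoints
of its sides are panels, and its corners are residues of rank $2$, one of each
type occurring in $Q$.
\end{definition}

\subsection*{Fixed trees}

Let $F_i$ be the fixed point set of $\Gamma_i$ in $X$. Since the action preserves
ranks, $F_i$ is the subcomplex spanned by the residues which $\Gamma_i$
stabilizes.

\begin{lemma}\label{Lemma: trees}
Each $F_i$ is a convex tree whose edges join panels to residues of rank $2$. For
$i \neq j$, the set $F_i \cap F_j$ consists of a single vertex $x_{ij}$, which
has rank $2$.
\end{lemma}
\begin{proof}
By (F2) and (C2), the subcomplexes $F_i$ and $F_i \cap F_j$ are non-empty and
convex. By (F1), $F_i$ contains no chamber and hence no $2$-simplex. Being
convex, it is a tree. By (F2), $F_i \cap F_j$ contains no panel and hence no
edge.
\end{proof}

Let $i,j,k \in I$ be distinct. If two of the vertices $x_{ij}, x_{ik}, x_{jk}$
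coincide, then this vertex lies in $F_i \cap F_j \cap F_k$, so all three
coincide. Otherwise we call $\{i,j,k\}$ \emph{non-degenerate}, and we denote the
convex hull of the three vertices by $T_{ijk}$.

\begin{lemma}\label{Lemma: flat}
Let $\{i,j,k\}$ be non-degenerate. Then $T := T_{ijk}$ is isometric to a
Euclidean equilateral triangle. It is a union of tiles of one residue $Q$ of rank
$3$, and these tiles meet side to side.
\end{lemma}
\begin{proof}
The sides of the geodesic triangle with corners $x_{ij}, x_{ik}, x_{jk}$ are edge
paths in $F_i$, $F_j$ and $F_k$. The two sides at $x_{ij}$ begin with edges
leading to panels, one in $F_i$ and one in $F_j$. These panels are distinct by
Lemma~\ref{Lemma: trees}, so they are at least two edges apart in the link of
$x_{ij}$. Thus the angle at $x_{ij}$ is at least $\pi/3$, and the same holds at
the other corners. By (C3), all three angles equal $\pi/3$ and $T$ is a flat
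equilateral triangle.

Next we check that $T$ is a subcomplex. An open $2$-simplex $\tau$ is open in $X$
and misses the sides of $T$. By invariance of domain, $\tau \cap T$ is open in
$\tau$. It is also closed in $\tau$, so it is empty or equal to $\tau$. As no
open disc embeds in a graph, the finitely many $2$-simplices contained in $T$ are
dense in $T$. Hence they triangulate $T$.

A chamber $c$ of $T$ is not on a side, by (F1). So the simplices of $T$ at $c$
have total angle $2\pi$, and they give a cycle with six edges in the link of $c$.
Such a cycle is a subdivided triangle in the complete graph on $S$, which means
that these simplices form a tile. Every $2$-simplex has exactly one chamber as a
vertex, so $T$ is a union of tiles with disjoint interiors.

If two of these tiles have an edge of $X$ in common, then they share the midpoint
of a side, and hence that whole side. They then belong to the same residue of
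rank $3$, because two distinct residues of rank $2$ lie in at most one residue of
rank $3$. As $T$ is a disc, any two of its tiles are connected by a chain of such
neighbors.
\end{proof}

\begin{lemma}\label{Lemma: one tile}
In Lemma~\ref{Lemma: flat}, either $T$ is a single tile or $Q$ is of type
$\tilde{A}_2$.
\end{lemma}
\begin{proof}
Let $R$ be a vertex of $T$ of type $\{s,t\}$ which is not a corner of $T$. We
claim that $m_{st} = 3$. By Lemma~\ref{Lemma: CAT(0)}, it suffices to find a
cycle of length at most $2\pi$ in the link of $R$. If $R$ is interior to $T$,
then its link in $T$ is such a cycle. Suppose that $R$ lies on a side, say the
one in $F_i$. Then its link in $T$ is a path $\gamma$ of length $\pi$ whose ends
are fixed by $\Gamma_i$. This path passes through a chamber, which is moved by
some $g \in \Gamma_i$. So $\gamma$ and $g\gamma$ are different paths with the
same ends, and their union contains the required cycle.

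Now suppose that $T$ is not a single tile. Take the tile at a corner of $T$, and
let $K$ be the tile adjacent to it along the side opposite that corner. No corner
of $K$ is a corner of $T$. As the corners of $K$ represent all three types of
rank $2$ in $Q$, the claim shows that $Q$ is of type $\tilde{A}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: B}]
Since $(W,S)$ is $\tilde{A}_2$-free, Lemma~\ref{Lemma: one tile} gives:
\begin{equation}\label{Equation: tile}
T_{ijk} \text{ is a single tile for every non-degenerate triple } \{i,j,k\}.
\tag{$*$}
\end{equation}
In particular, $\dist(x_{ij}, x_{ik}) \leq 1$ for all distinct $i,j,k \in I$.

Fix $i \neq j$. By (F3), some $\Gamma_k$ does not fix $x_{ij}$, and then
$\{i,j,k\}$ is non-degenerate. Let $d$ be the center of the tile $T_{ijk}$. The
midpoint $P_i$ of $[x_{ij}, x_{ik}]$ is a panel containing $d$ and is stabilized
by $\Gamma_i$. In the same way, $\Gamma_j$ and $\Gamma_k$ stabilize panels
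containing $d$.

Let $l \in I \setminus \{i,j,k\}$. In the tree $F_i$, one of the geodesics from
$x_{il}$ to $x_{ij}$ and to $x_{ik}$ passes through $P_i$. Both have length at
most $1$, so $\dist(x_{il}, P_i) \leq 1/2$. Hence the residue $x_{il}$ contains
$P_i$, and so it contains $d$. By symmetry, $x_{jl}$ and $x_{kl}$ contain $d$ as
well. Thus $x_{il} \cap x_{jl} \cap x_{kl}$ is a residue which contains $d$ and
is stabilized by $\Gamma_l$. It is not a chamber, by (F1). It does not have rank
$2$, because $F_i \cap F_j \cap F_k = \emptyset$. Therefore it is a panel.

We obtain a map $\sigma: I \to S$ such that $\Gamma_l$ stabilizes
$\P_{\sigma(l)}(d)$ for all $l \in I$. It is injective by (F2). As $\Gamma$
stabilizes $R_{\sigma(I)}(d)$, it is surjective by (F3).
\end{proof}

\section{Groups of Kac-Moody type}\label{Section: RGD}

\subsection*{Twin buildings}

A \emph{twin building} of type $(W,S)$ consists of two buildings
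$(\C_\pm, \delta_\pm)$ of that type and a $W$-valued \emph{codistance}
$\delta_*$, defined on pairs of chambers from different halves. Whenever
$\delta_*(x,y) = w$ and $s \in S$, one requires:
\begin{enumerate}[label=(Tw\arabic*)]
\item $\delta_*(y,x) = w^{-1}$;
\item if $\ell(ws) < \ell(w)$, then $\delta_*(x,z) = ws$ for all
$z \in \P_s(y) \setminus \{y\}$;
\item $\delta_*(x,z) = ws$ for at least one $z \in \P_s(y) \setminus \{y\}$.
\end{enumerate}
An \emph{opposite pair} is a pair $(x,y) \in \C_+ \times \C_-$ with
$\delta_*(x,y) = 1$. By (Tw3), the codistance from any given chamber takes all
values in $W$. Group actions are required to preserve each half, as well as
$\delta_\pm$ and $\delta_*$.

\subsection*{Root group data}

In the case we need, the definition of an RGD-system reads as follows. A
\emph{centered RGD-system over $\FF_2$} of type $(W,S)$ is a group $G$ together
with subgroups $(U_\alpha)_{\alpha \in \Phi}$ of order $2$ which generate $G$ and
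satisfy the axioms below. Here $u_{\pm s}$ denotes the generator of
$U_{\pm\alpha_s}$.
\begin{enumerate}[label=(RGD\arabic*)]
\item
$[U_\alpha, U_\beta] \leq \langle U_\gamma \mid \gamma \in (\alpha,\beta) \rangle$
whenever $\alpha \neq \beta$ form a prenilpotent pair.
\item For every $s \in S$, some $n_s \in U_{-\alpha_s} u_s U_{-\alpha_s}$
satisfies $n_s U_\beta n_s^{-1} = U_{s\beta}$ for all $\beta \in \Phi$.
\item No $u_{-s}$ lies in the group generated by the $U_\alpha$ with $\alpha$
positive.
\end{enumerate}
Since each root group has only one non-trivial element, these data satisfy the
axioms of \cite[Section 8.6]{AB08} with the trivial subgroup as torus. Tits'
construction of the associated twin building (see \cite{Ti92} and
\cite[Theorems 8.80 and 8.81]{AB08}) therefore yields the following.

\begin{theorem}\label{Theorem: Tits}
Let $(G, (U_\alpha))$ be a centered RGD-system over $\FF_2$ of type $(W,S)$.
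\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $s \mapsto n_s$ extends to an embedding of $W$ in $G$, and distinct
roots have distinct root groups.
\item The group $G$ acts on a twin building of type $(W,S)$ in which every panel
has three chambers. The action on opposite pairs is simply transitive.
\item There is an opposite pair $(c_+, c_-)$ such that, for all $s\in S$, the
element $u_s$ fixes $c_+$, and $u_s$ and $u_{-s}$ stabilize both $\P_s(c_+)$ and
$\P_s(c_-)$.
\end{enumerate}
\end{theorem}

We identify $s$ with $n_s$, so that $W \leq G$ and
$wU_\alpha w^{-1} = U_{w\alpha}$. We put $L_s := \langle u_s, u_{-s} \rangle$.
The groups $L_s$ generate $G$, since every root group is conjugate under $W$ to
some $U_{\alpha_s}$.

\subsection*{Three lemmas on small subgroups}

We keep the notation of Theorem~\ref{Theorem: Tits}.

\begin{lemma}\label{Lemma: order three}
An element $g \in G$ of order $3$ fixes no chamber.
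\end{lemma}
\begin{proof}
Suppose that $g$ fixes a chamber of $\C_\epsilon$. In each panel containing this
chamber, $g$ permutes the two other chambers, and so it fixes them. By
connectedness, $g$ fixes all of $\C_\epsilon$. Let $y \in \C_{-\epsilon}$, put
$w := \delta_{-\epsilon}(y, gy)$, and choose $x \in \C_\epsilon$ with
$\delta_*(x,y) = w^{-1}$. Applying (Tw2) along a minimal gallery from $y$ to $gy$
gives $\delta_*(x, gy) = 1$. But $\delta_*(x,gy) = \delta_*(gx,gy) = w^{-1}$, so
$gy = y$. Thus $g$ fixes every chamber, contrary to
Theorem~\ref{Theorem: Tits}(b).
\end{proof}

\begin{lemma}\label{Lemma: Ls}
Let $s \neq t \in S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L_s \cong \Sym(3)$, and its involutions are $u_s$, $u_{-s}$ and $s$.
\item $L_s = \Stab_G(\P_s(c_+)) \cap \Stab_G(\P_s(c_-))$.
\item $\langle L_s \cup L_t \rangle$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
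Write $s = u' u_s u''$ with $u', u'' \in U_{-\alpha_s}$. From
$s u_{-s} s^{-1} = u_s$ we get $u_s u_{-s} u_s = u' u_s u'$. As
$u_s \neq u_{-s}$, this forces $u' = u_{-s}$, and so $u_su_{-s}$ has order $3$.
The involution $s \in L_s$ commutes with neither $u_s$ nor $u_{-s}$, which proves
(a).

By Theorem~\ref{Theorem: Tits}(b), the order of a subgroup of $G$ is the size of
the orbit of $(c_+,c_-)$ under that subgroup. The intersection in (b) thus has
order at most $9$. It contains $L_s$, which has order $6$, so the two groups are
equal. For the group in (c), the orbit lies in the finite set
$R_{\{s,t\}}(c_+) \times R_{\{s,t\}}(c_-)$.
\end{proof}

\begin{lemma}\label{Lemma: commuting}
Let $s \neq t \in S$. The commuting pairs of involutions in $L_s \times L_t$ are
exactly $(u_s, u_{-t})$ and $(u_{-s}, u_t)$.
\end{lemma}
\begin{proof}
We have $t \in \alpha_s \cap (-\alpha_t)$ and $s \in (-\alpha_s) \cap \alpha_t$,
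so $\alpha_s$ and $-\alpha_t$ form a prenilpotent pair. A root containing $t$ but
not $s$ equals $\alpha_s$ if it contains $1$, and $-\alpha_t$ otherwise. Hence
$(\alpha_s, -\alpha_t) = \emptyset$, and $u_s$ commutes with $u_{-t}$ by (RGD1).
By symmetry, $u_{-s}$ commutes with $u_t$.

Since $m_{st} \geq 3$, the elements $s$ and $t$ do not commute, and
$t\alpha_s \neq \alpha_s$. By Theorem~\ref{Theorem: Tits}(a), $u_{\pm s}$ does
not commute with $t$. Any two involutions generate $L_t$, so $u_{\pm s}$ commutes
with only one involution of $L_t$. Likewise, $u_{\pm t}$ commutes with only one
involution of $L_s$. The only pair left is $(s,t)$, which does not commute.
\end{proof}

\subsection*{Isomorphisms of RGD-systems}

\begin{definition}
Let $\D = (G,(U_\alpha))$ and $\D' = (G',(U'_\alpha))$ be RGD-systems of types
$(W,S)$ and $(W',S')$. A group isomorphism $\phi: G \to G'$ \emph{induces an
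isomorphism} of $\D$ to $\D'$ if
\[ \phi(U_\alpha) = x U'_{\epsilon\sigma(\alpha)} x^{-1}
\quad \text{for all } \alpha \in \Phi, \]
for some $x \in G'$, some sign $\epsilon$ and some isomorphism
$\sigma: W \to W'$ with $\sigma(S) = S'$.
\end{definition}

\section{The main result}\label{Section: Main result}

\begin{convention}
Let $\D$, $\D'$ and $\phi$ be as in Theorem~\ref{Theorem: A}. Objects attached to
$\D'$ carry a prime. For $s \in S$ we put $\Gamma_s := \phi(L_s)$. These groups
generate $G'$.
\end{convention}

\begin{lemma}\label{Lemma: hypotheses}
The family $(\Gamma_s)_{s\in S}$ satisfies \textup{(F1)--(F3)} for the action of
$G'$ on each of $\C'_+$ and $\C'_-$.
\end{lemma}
\begin{proof}
Condition (F1) follows from Lemma~\ref{Lemma: order three}. Condition (F3) holds
because $G'$ is transitive on each half. For $s \neq t$, the group
$M := \langle L_s \cup L_t \rangle$ is finite by Lemma~\ref{Lemma: Ls}(c).

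Suppose that $\phi(M)$ stabilizes a panel, and let $\rho: M \to \Sym(3)$ be the
resulting action on its chambers. By Lemma~\ref{Lemma: order three}, the kernel
of $\rho$ has no element of order $3$, so $\rho$ is injective on $L_s$ and on
$L_t$. By Lemma~\ref{Lemma: commuting}, $\rho(u_{-s})$ and $\rho(u_t)$ are
commuting transpositions, and hence equal. Thus $\rho(u_su_t) = \rho(u_su_{-s})$
has order $3$. As $M$ is finite, some power of $u_su_t$ has order $3$. This power
fixes $c_+$, contradicting Lemma~\ref{Lemma: order three} for $G$.
\end{proof}

Theorem~\ref{Theorem: B} now provides chambers $d_\pm \in \C'_\pm$ and bijections
$\sigma_\pm: S \to S'$ such that $\Gamma_s$ stabilizes
$\P_{\sigma_+(s)}(d_+)$ and $\P_{\sigma_-(s)}(d_-)$ for all $s \in S$.

\begin{lemma}\label{Lemma: opposite}
The pair $(d_+, d_-)$ is opposite, and $\sigma_+ = \sigma_-$.
\end{lemma}
\begin{proof}
Put $w := \delta'_*(d_+,d_-)$. Let $s \in S$, and write $a := \sigma_+(s)$ and
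$b := \sigma_-(s)$. By Lemma~\ref{Lemma: order three}, the subgroup of order $3$
in $\Gamma_s$ has exactly three orbits on the nine pairs in
$\P_a(d_+) \times \P_b(d_-)$. So the codistance takes at most three values on
these pairs. By (Tw1) and (Tw3), it takes the values $w$, $aw$, $wb$ and $awb$.
Two of these must coincide, which is only possible if $aw = wb$. Thus
$\sigma_+(s) = w\sigma_-(s)w^{-1}$ for all $s \in S$, and
Lemma~\ref{Lemma: normalizer} gives $w = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: A}]
Put $\sigma := \sigma_+ = \sigma_-$. As $G'$ is transitive on opposite pairs, we
may compose $\phi$ with an inner automorphism and assume that $d_\pm = c'_\pm$.
Then $\phi(L_s) \leq L'_{\sigma(s)}$ by Lemma~\ref{Lemma: Ls}(b), and equality
holds because both groups have order $6$.

Let $s \neq t \in S$. The map $\phi$ sends the two commuting pairs of involutions
in $L_s \times L_t$ to those in $L'_{\sigma(s)} \times L'_{\sigma(t)}$. By
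Lemma~\ref{Lemma: commuting}, there is a sign $\epsilon$ with
\[ \phi(u_{\pm s}) = u'_{\pm\epsilon\sigma(s)} \quad\text{and}\quad
\phi(u_{\pm t}) = u'_{\pm\epsilon\sigma(t)}. \]
This sign is determined by either one of $s$ and $t$, so it is the same for all
pairs. The remaining involution $s$ of $L_s$ must be sent to $\sigma(s)$. Hence
$\phi$ restricts to an isomorphism $W \to W'$ extending $\sigma$, which we again
call $\sigma$. For any root $\alpha = w\alpha_s$ we conclude that
\[ \phi(U_\alpha) = \phi(w U_{\alpha_s} w^{-1})
= \sigma(w)\, U'_{\epsilon\alpha_{\sigma(s)}}\, \sigma(w)^{-1}
= U'_{\epsilon\sigma(\alpha)}. \qedhere \]
\end{proof}

\subsection*{Types which are not $\tilde{A}_2$-free}

\begin{proof}[Proof of Theorem~\ref{Theorem: C}]
Replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume that $\D'$ is not of
type $\tilde{A}_2$. We used $\tilde{A}_2$-freeness only for the type of $\D'$,
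and only to obtain \eqref{Equation: tile}. So it suffices to show, in the
notation of Section~\ref{Section: Triangles}, that \eqref{Equation: tile} can
fail only if $(W,S)$ itself is of type $\tilde{A}_2$.

Suppose that $T_{ijk}$ is not a single tile. Then its sides have length at least
$2$, and its tiles belong to a residue $Q$ of type $\tilde{A}_2$, which is
stabilized by $\Gamma_i$, $\Gamma_j$ and $\Gamma_k$. Let
$l \in I \setminus \{i,j,k\}$. In the tree $F_i$, one of the geodesics from
$x_{il}$ to $x_{ij}$ and to $x_{ik}$ passes through the midpoint of
$[x_{ij}, x_{ik}]$, say the first. Then $\{i,j,l\}$ is non-degenerate, and
$T_{ijl}$ shares with $T_{ijk}$ a segment of length at least $1$ starting at
$x_{ij}$. This segment contains two distinct residues of rank $2$, so the tiles
of $T_{ijl}$ also belong to $Q$. In particular $x_{il} \subset Q$, and $\Gamma_l$
stabilizes $Q$. Thus $\Gamma$ stabilizes $Q$, and by (F3) the residue $Q$ is the
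whole building.
\end{proof}

\end{document}
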